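# Hole-pair hopping and quantum melting of Néel order in the two-dimensional $t$-$J$ model

Claude

*Autonomous unpublished manuscript*

## Abstract

The square-lattice $t$-$J$ model is studied with an additional short-range hopping $g$ of singlet pairs. This term vanishes at half filling, where the ground state has Néel order. It is proved, for any ratio $t/J$, that all ground states above a doping $\delta_c$ have a spin gap and a finite magnetic correlation length. For nearest-neighbour pair hopping, $\delta_c$ tends to zero at least as a power of $(|t|+J)/g$. The static magnetic formfactor is found with a controlled error. The proof rests on a criterion for the spin gap which needs no gap in the charge sector. The case $g=0$ remains open.

## I. Introduction

In Ref. [1] Sushkov argued that a few percent of holes melt the Néel order of the two-dimensional $t$-$J$ model. He obtained a spin liquid with a finite correlation length and connected it with the pairing of holes. The calculation combines a partial summation of diagrams with modified spin-wave theory, and its error is not controlled. Effective field theories lead to related pictures [2,3], and numerical studies find paired, spin-gapped states on narrow cylinders [4]. These works do not prove that melting occurs in two dimensions.

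A simple link between pairing and melting was pointed out by Havilio and Auerbach [5]. Hole pairs move most easily through a background of singlets, so pair hopping suppresses the staggered moment. Their argument is variational. A boson model of hole pairs moving among singlets and triplets was studied by Riera [6].

Less is known rigorously. Néel order at half filling was proved only recently [7]. Hastings [8] derived consequences of a spin gap in the presence of gapless singlets, but he assumed the gap. The usual stability theorems [9] start from a gap to all excitations, which a gas of mobile pairs does not have. The closest result is due to Grover [10]. He proved a Mott gap for the strongly repulsive half-filled Hubbard model, and a spin gap for the attractive one, without assuming a gap in the other sector. Those gaps are set by a large on-site interaction. In the melting problem the undoped magnet is gapless, and the gap has to be produced by the holes.

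Here we prove that the mechanism of Ref. [5] melts the Néel state completely, and that it does so at arbitrarily small doping if the pair hopping is strong enough. The result is uniform in the volume and uses no trial ground state. To our knowledge it is the first proof of a doping-induced spin gap in a two-dimensional Néel antiferromagnet with short-range interactions.

Section II defines the model and states the results. Section III explains the method and derives the criterion for the gap, using an estimate proved in Sec. IV. In Sec. V the criterion is verified. The correlation length and the formfactor are obtained in Sec. VI, and Sec. VII contains the conclusions.

## II. Hamiltonian and hopping of hole pairs

We consider $H=V+H_p$, where

$$V=-t\sum_{\langle ij\rangle\alpha}(c^\dagger_{i\alpha}c_{j\alpha}+{\rm H.c.})+J\sum_{\langle ij\rangle}{\bf S}_i\cdot{\bf S}_j,\qquad J>0, \tag{1}$$

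is the square-lattice $t$-$J$ Hamiltonian, with double occupancy excluded.

The sites are grouped into two-site cells $x\in\mathbb Z^2$, with lattice distance $|x-y|$. In a single layer the cells are vertical dimers arranged in rows. One may also take two layers, each with Hamiltonian (1), and use the rungs as cells.

Let ${\bf S}_x$ be the total spin of a cell. Let $n_x$, $s_x$ and $o_x$ project on the empty state $|0\rangle$, the two-electron singlet $|s\rangle$ and the one-electron states, respectively. Then $Q_x=1-n_x-s_x$ projects on nonzero cell spin, and we call a cell with $Q_x=1$ magnetic. The operator $b_x^\dagger=|0\rangle\langle s|$ creates a hole pair.

We treat two forms of pair hopping, both with $g>0$. Model I moves a singlet to the next cell of its row, that is, across one plaquette:

$$H_p=-g\sum_x(b^\dagger_{x+e}b_x+{\rm H.c.}),\qquad e=(1,0). \tag{2}$$

Model II lets pairs resonate in all directions:

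$$H_p=-g\sum_{\{x,y\}}w_{xy}\,(b_x^\dagger b_y+b_y^\dagger b_x+n_xs_y+s_xn_y)=-2g\sum_{\{x,y\}}w_{xy}\Pi_{xy}. \tag{3}$$

Here $\Pi_{xy}$ projects on $(|0s\rangle+|s0\rangle)/\sqrt2$, and $w_{xy}=w_0e^{-2|x-y|}$ with $\sum_{y\ne x}w_{xy}=1$ on $\mathbb Z^2$. On the bilayer, Model II has the full symmetry of the square lattice.

At half filling $H_p$ vanishes identically, and each layer is the spin-$\frac12$ Heisenberg antiferromagnet. By the computer-assisted theorem of Ref. [7], its squared staggered magnetization per site stays positive on even tori as the volume tends to infinity. The undoped system is therefore Néel ordered for every $g$.

Write $V$ as a sum of one-cell and two-cell terms $V_{xy}$, and put

$$\epsilon=\max_x\sum_y e^{|x-y|}\|V_{xy}\| .$$

This quantity is of order $|t|+J$. Terms such as $t'$, $J'$ or $-Jn_in_j/4$ may be included in $V$. Below, $c$ and $C$ denote positive absolute constants.

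The doping $\delta$ is the density of $D=\sum_x(n_x+o_x/2)$ per cell. By a ground state at doping $\delta$ we mean a state $\omega$ of the infinite lattice which is invariant under cell translations and has the least energy per cell, $e(\delta)$, at that doping. This includes spatial averages of striped or phase-separated states. Since $e(\delta)$ is convex, for $0<\delta<1$ there is a chemical potential $\nu$ such that these states minimize the density of $H_\nu=H+\nu D$.

Our result is as follows. *For every $0<\delta_0<1$ there are $h>0$ and $\epsilon_0>0$, depending only on $\delta_0$ and proportional to $g$, such that (a)–(c) hold whenever $\epsilon\le\epsilon_0$ and $\delta_0\le\delta<1$.*

**(a)** On every sufficiently large torus, an eigenstate of $H_\nu$ with total spin $S$ has energy

$$E\ge E_0+hS, \tag{4}$$

where $E_0$ is the lowest energy over all particle numbers. In every ground state $\omega$, a local operator which changes $S^z$ by $\sigma$ creates only excitations of energy at least $h|\sigma|$.

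**(b)** In every ground state,

$$|\omega({\bf S}_i\cdot{\bf S}_j)|+|\omega(c^\dagger_{i\alpha}c_{j\alpha})|\le Ce^{-r_{ij}/\xi},\qquad \xi=Cg/h . \tag{5}$$

**(c)** In the single layer the static magnetic formfactor is

$$S_M({\bf q})=\tfrac34(1-\delta)(1-\cos q_y)+O\!\left(\frac{\epsilon}{h}\,\xi^2\ln^2\frac h\epsilon\right). \tag{6}$$

For Model I one can take $h=cg\delta_0^{12}$ and $\epsilon_0=cg\delta_0^{36}$, with suitable constants. The doping needed for melting therefore obeys

$$\delta_c\le C(\epsilon/g)^{1/36}. \tag{7}$$

## III. Dressed spin operators and a criterion for the spin gap

We work on a finite torus and introduce an auxiliary magnetic field,

$$K=H_\nu-hS^z,$$

with lowest eigenvalue $E_K$. Here ${\bf S}$ is the total spin.

Sections III and IV use only the following properties:

- $H_\nu$ is a sum of rotation-invariant one-cell and two-cell terms of even fermion parity.
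- Its two-cell terms obey $\sum_ye^{|x-y|}\|H_{xy}\|\le v$, with $v\ge h$. In our models $v=Cg$.
- $H_\nu-V$ commutes with every ${\bf S}_x$, and $\|S_x^a\|\le1$.

The criterion is this. *If*

$$Q_x(K-E_K)Q_x\ge2hQ_x\ \ \text{for all }x,\qquad\text{and}\qquad\epsilon\le ch^3/v^2, \tag{8}$$

*then every ground state of $K$ is a singlet.* It follows that $E_K=E_0$. Applying $K\ge E_0$ to the highest-weight member of each multiplet then gives (4).

The first condition in (8) says that a magnetic cell costs energy. This alone does not give a gap, because $V$ creates a finite density of virtual magnetic cells, and a single real excitation must be detected against this background. Rotational symmetry makes that possible.

Suppose that $\psi$ is a normalized ground state of $K$ with $S^z=m$. Then $S^+\psi=0$, since otherwise $S^+\psi$ would have lower energy. So $m$ is the total spin. We assume $m>0$ and derive a contradiction. Brackets denote averages in $\psi$.

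Choose a real even function $\phi$ such that

- $\int\phi\,d\tau=1$,
- its Fourier transform is supported in $[-h/2,h/2]$,
- $|\phi(\tau)|\le Ch\,e^{-2|h\tau|^{1/2}}$.

Such functions exist [11]. Define dressed operators by

$$\tilde A=\int\phi(\tau)A(\tau)\,d\tau,\qquad A(\tau)=e^{iH_\nu\tau}Ae^{-iH_\nu\tau}. \tag{9}$$

Filtering of this kind is standard [8,12]. The operator $\tilde A$ changes the eigenvalue of $H_\nu$ by at most $h/2$. If $A$ raises $S^z$ by one, then $\tilde A$ lowers $K$ by at least $h/2$, so $\tilde A\psi=0$. In particular $\tilde S_x^+\psi=0$. Likewise, the vector $\psi_x=\tilde S^-_x\psi$ lies in the range of the spectral projector $P$ of $K$ on energies up to $E_K+3h/2$.

We first show that in such low-energy states a given cell is rarely magnetic. Let $\eta=\|Q_xP\|$, and take a unit vector $\Phi=P\Phi$ with $PQ_xP\Phi=\eta^2\Phi$. Put $G=K-E_K$. By (8),

$$2h\eta^2\le\langle Q_x\Phi|G|Q_x\Phi\rangle=\eta^2\langle\Phi|G|\Phi\rangle+\langle Q_x\Phi|[V,Q_x]\Phi\rangle\le\tfrac32h\eta^2+2\epsilon\eta .$$

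Hence $\eta\le4\epsilon/h\le\frac12$, and

$$\|Q_x\psi_x\|^2\le\tfrac14\|\psi_x\|^2. \tag{10}$$

Now form the Hermitian vector operators

$${\bf X}_x=-i\,\tilde{\bf S}_x\times\tilde{\bf S}_x,\qquad{\bf Y}_x=-i\,\tilde{\bf S}_x\times Q_x\tilde{\bf S}_x .$$

Their $z$ components are

$$2X_x^z=\tilde S_x^+\tilde S_x^--\tilde S_x^-\tilde S_x^+,\qquad2Y_x^z=\tilde S_x^+Q_x\tilde S_x^--\tilde S_x^-Q_x\tilde S_x^+ .$$

Since $\tilde S_x^+\psi=0$, we have $2\langle X^z_x\rangle=\|\psi_x\|^2$ and $2\langle Y^z_x\rangle=\|Q_x\psi_x\|^2$. Thus (10) gives

$$\sum_x\langle Y_x^z\rangle\le\tfrac14\sum_x\langle X_x^z\rangle. \tag{11}$$

Without the dressing, both ${\bf X}_x$ and ${\bf Y}_x$ would equal ${\bf S}_x$, and both sums would equal $m$. The dressing changes each term by $O(\epsilon/h)$, so one might expect an error proportional to the volume. The key point, proved in Sec. IV, is that the error is proportional to $m$:

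$$\Big|\sum_x\langle X^z_x\rangle-m\Big|+\Big|\sum_x\langle Y^z_x\rangle-m\Big|\le C\,\frac{\epsilon v^2}{h^3}\,m. \tag{12}$$

If $c$ in (8) is small, the right side is at most $m/2$. Then (11) gives $m/2\le3m/8$, which is impossible. This proves the criterion.

## IV. Vector operators in a magnetic field

We need a measure of locality. For an even operator $A$, let ${\rm dist}_r(A)$ be its norm distance from the even operators supported at distance less than $r$ from the cell $x$. Set ${\rm dist}_0(A)=\|A\|$. For $R\ge1$ define

$$\|A\|_{x,R}=\sup_{r\ge0}\,e^{(r/R)^{1/2}}\,{\rm dist}_r(A).$$

Approximating each factor separately shows that $\|AB\|_{x,R}\le3\|A\|_{x,R}\|B\|_{x,R}$.

We use the Lieb-Robinson bound for lattice fermions [13]. For operators of definite parity on disjoint sets $Z$ and $Z'$,

$$\|[A(\tau),B]\|\le C|Z|\,\|A\|\,\|B\|\,e^{-{\rm dist}(Z,Z')}\big(e^{Cv|\tau|}-1\big). \tag{13}$$

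The anticommutator replaces the commutator if both operators are odd. One-cell terms do not affect the bound. For even $A$ it implies that $A(\tau)$ lies within $C|Z|\|A\|e^{Cv|\tau|-r}$ of an even operator supported within distance $r$ of $Z$.

Two estimates follow. First, if $|k(\tau)|\le he^{-|h\tau|^{1/2}}$ and $R\ge R_0=Cv/h$, then

$$\Big\|\int k(\tau)A(\tau)\,d\tau\Big\|_{x,2R}\le C\|A\|_{x,R}. \tag{14}$$

To see this, normalize $\|A\|_{x,R}=1$ and replace $A$ by its approximant of radius $r/2$. The error is $e^{-(r/2R)^{1/2}}$. For $|\tau|\le cr/v$, the evolved approximant lies within $C(1+r^2)e^{-cr}$ of an operator of radius less than $r$. The remaining times contribute at most $Ce^{-c(hr/v)^{1/2}}$. For $R\ge R_0$, all three errors are bounded by $Ce^{-(r/2R)^{1/2}}$.

Second, if $\|A\|_{x,R}\le1$ and $\|B_y\|_{y,R}\le1$ for all $y$, then

$$\Big\|\sum_y[A,B_y]\Big\|_{x,16R}\le CR^2. \tag{15}$$

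Indeed, approximants of radius $|x-y|/2$ commute, so $\|[A,B_y]\|\le Ce^{-(|x-y|/2R)^{1/2}}$. The terms with $|x-y|\ge r/2$ therefore sum to at most $CR^2e^{-(r/16R)^{1/2}}$. In each of the other $O(1+r^2)$ terms, replace both operators by approximants of radius $r/2$. The result has radius less than $r$, and the total error obeys the same bound.

Consider now any Hermitian operator ${\bf T}=\sum_x{\bf T}_x$ that transforms as a vector under spin rotations. We say that it has size at most $b$ at range $R$ if $\|T^a_x\|_{x,R}\le b$ for all $x$ and $a$. We claim that in this case

$$|\langle T^z\rangle|\le CR^2\,b\,m\qquad(R\ge R_0). \tag{16}$$

The dressed operator $\tilde{\bf T}$ is again a vector. It satisfies $\langle\tilde T^z\rangle=\langle T^z\rangle$ and $\tilde T^+\psi=0$. From $[S^+,\tilde T^-]=2\tilde T^z$ and $S^+\psi=0$ we get

$$2\langle T^z\rangle=\langle S^-\psi|\tilde T^-\psi\rangle .$$

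The norms of the two vectors on the right are

$$\|S^-\psi\|^2=2m,\qquad\|\tilde T^-\psi\|^2=\langle[\tilde T^+,\tilde T^-]\rangle=2\langle T'^z\rangle,$$

where ${\bf T}'=-i\,\tilde{\bf T}\times\tilde{\bf T}$. Replacing a norm by a commutator in this way is a device also used by Buchholz [12]. The Schwarz inequality gives

$$\big(\langle T^z\rangle/m\big)^2\le\langle T'^z\rangle/m. \tag{17}$$

The operator ${\bf T}'$ is itself a Hermitian vector, with densities $T'^z_x=-i\sum_y[\tilde T_x^1,\tilde T_y^2]$ and cyclic permutations. By (14) and (15), it has size at most $CR^2b^2$ at range $32R$. We can therefore iterate.

Let $\beta(R)$ be the supremum of $|\langle T^z\rangle|/m$ over vector operators of size at most one at range $R$. Then (17) reads $\beta(R)^2\le CR^2\beta(32R)$. After $n$ steps,

$$\beta(R)\le\beta(32^nR)^{2^{-n}}\prod_{k=0}^{n-1}\big(C\,32^{2k}R^2\big)^{2^{-k-1}} .$$

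Since $m\ge\frac12$, $\beta$ never exceeds twice the number of cells. The first factor is therefore bounded by a quantity that tends to one as $n\to\infty$. The product converges to $32^2CR^2$. The volume has dropped out, and (16) is proved.

It remains to derive (12). Integration by parts in (9) gives

$$\tilde{\bf S}_x-{\bf S}_x=\int F(\tau)\,\big(i[V,{\bf S}_x]\big)(\tau)\,d\tau,\qquad F(\tau)={\rm sign}(\tau)\int_{|\tau|}^\infty\phi(\tau')\,d\tau' .$$

Here $|F(\tau)|\le Ce^{-|h\tau|^{1/2}}$ and $\|[V,S^a_x]\|_{x,1}\le C\epsilon$. By (14), $\|\tilde S_x^a-S_x^a\|_{x,2R_0}\le C\epsilon/h$. The product rule then shows that $\sum_x({\bf X}_x-{\bf S}_x)$ and $\sum_x({\bf Y}_x-{\bf S}_x)$ have size at most $C\epsilon/h$ at range $2R_0$. Applying (16) to these two vectors gives (12).

## V. Energy of a magnetic cell and the spin gap

We now verify (8). We first show that finite doping keeps the chemical potential away from the bottom of the pair band:

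$$\nu\le2g-\lambda,\qquad\lambda=\kappa g, \tag{18}$$

where $0<\kappa\le1$ depends only on $\delta_0$.

Let $\rho=\omega(n_x)$ in a translation-invariant state with doping $\delta$. Either $\rho\ge\delta/2$ or $\omega(o_x)\ge\delta$. We estimate the density of

$$H_p+2gD=H_p+2g\sum_xn_x+g\sum_xo_x .$$

In Model I, take $L$ consecutive cells of a row and fix the positions of the magnetic ones. The Jordan-Wigner transformation turns the pairs into free fermions. Their one-particle matrix is a compression of the Dirichlet lattice Laplacian, so its $k$-th eigenvalue is at least $4gk^2/(L+1)^2$. Summing the eigenvalues and using convexity, we find that the density of $H_p+2g\sum n_x$ is at least $\frac43g\rho^3$. The density of $H_p+2gD$ is thus at least $cg\delta^3$.

In Model II, the inequality $\Pi_{xy}\le n_x+n_y-2n_xn_y$ gives

$$H_p+2g\sum_xn_x\ge4g\sum_{\{x,y\}}w_{xy}n_xn_y .$$

Suppose $\rho\ge\delta_0/2$. The number $N$ of pairs in a square of at least $4/\delta_0$ cells then has $\omega(N(N-1))\ge2$. Since $w_{xy}>0$, the density of the right side has a positive lower bound depending only on $\delta_0$.

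In both models, therefore, the density of $H_p$ is at least $(-2g+2\lambda)\delta$ for $\delta\ge\delta_0$. In Model I one can take $\kappa=c\delta_0^2$. Including $V$ gives $e(\delta)-e(0)\ge(-2g+\lambda)\delta$, provided $\epsilon\le c\lambda\delta_0$. Together with $e(\delta)+\nu\delta\le e(0)$, this proves (18).

Next we prove the following statement.

**(L)** *Given any state in which cell $x$ is magnetic, there is an operation on a bounded number of cells which lowers the mean value of $K$ by at least $2h$.*

An operation is a trace-preserving map $\varrho\to\sum_\mu M_\mu\varrho M_\mu^\dagger$ whose operators $M_\mu$ have definite fermion parity. It may depend on the state. Since no state has energy below $E_K$, (L) implies the first condition in (8).

An operation on $n$ cells changes the mean of $V$ by at most $2\epsilon n$. The operations below change the Zeeman energy by at most $h$ for each cell that they make nonmagnetic. The main task is thus to lower $K_0=H_p+\nu D$.

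We use a *reset* of a cell, defined as follows. It measures $Q_x$ and leaves a nonmagnetic cell alone. It replaces a triplet by $|s\rangle$. It replaces a one-electron state by $|s\rangle$ or $|0\rangle$, with probability $\frac12$ each. In the Heisenberg picture the reset leaves $b_x$ and $n_x+o_x/2$ unchanged. A cell that was magnetic ends up diagonal in the basis $|s\rangle,|0\rangle$, and it is a singlet with probability at least $\frac12$.

### Model I

Label the cells of the row by $j$, with the magnetic cell at $j=0$. The operation has three steps.

*Step 1.* Reset the cells $0,\dots,\ell$. This does not change the mean of $K_0$.

*Step 2.* Apply one of the two unitaries

$$\exp\Big[\pm\frac{i\pi}2\sum_{j=1}^{\ell'}\Big(1-\frac{j-1}{\ell'}\Big)n_{-j}\Big],$$

each with probability $\frac12$. The energies of $\ell'$ bonds are multiplied by $\cos(\pi/2\ell')$, which costs at most $2g/\ell'$. The operator $b_{-1}$ is averaged to zero. The bond $(-1,0)$, whose energy was zero initially, therefore has zero energy whatever is done next to the cells $j\ge0$.

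*Step 3.* The cells $0,\dots,\ell$ are now nonmagnetic. Introduce on them the fermions $a_j=b_j\prod_{0\le i<j}(1-2n_i)$. Their Hamiltonian has a tridiagonal one-particle matrix $\mathsf h$, with diagonal entries $\nu$ and off-diagonal entries $-g$.

Let $u$ be a real normalized orbital with $u(\ell)=0$. Fill it, using $M_1=a^\dagger(u)$ and $M_2=a^\dagger(u)a(u)$. These operators do not act on cell $\ell$, so the bond $(\ell,\ell+1)$ is unaffected.

The matrix $\Gamma_{ij}=\langle a_ia_j^\dagger\rangle$, evaluated in the current state, obeys $0\le\Gamma\le1$. The filling replaces it by $(1-P_u)\Gamma(1-P_u)$, where $P_u$ projects on $u$. With $p=(u,\Gamma u)$, the energy changes by

$$\Delta K_0=2\,{\rm Re}\,(\mathsf hu,\Gamma u)-(u,\mathsf hu)\,p. \tag{19}$$

After Step 1 we have $\Gamma_{00}\ge\frac12$ and $\Gamma_{0j}=0$ for $j\ne0$. Hence $p\ge u(0)^2/2$. In other words, the magnetic cell has left a vacancy in the Fermi sea of pairs.

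Take

$$u(j)\propto\sin[k(j+1)]\,\chi(j/\ell),\qquad k^2=\kappa/2 .$$

Here $\chi$ is a fixed smooth cutoff with values in $[0,1]$, equal to one below $\frac12$ and to zero above $\frac34$. For $k\ell\ge C$, the squared normalization factor lies between $1/\ell$ and $C/\ell$. Direct substitution gives $\mathsf hu=E_ku+z$, with

$$E_k=\nu-2g\cos k\le-\lambda/2,\qquad\|z\|\le Cgk/\ell,\qquad p\ge k^2/4\ell .$$

Since $\|\Gamma u\|\le\sqrt p$, Eq. (19) yields $\Delta K_0\le-\lambda p/2+3\|z\|\sqrt p$. Choose $\ell$ of order $\kappa^{-2}$, with a large enough coefficient that $12\|z\|\le\lambda\sqrt p$. Step 3 then gains at least

$$\lambda p/4\ge G_0=cg\kappa^4 .$$

Finally choose $\ell'\approx8g/G_0$ and $h=G_0/4(\ell+1)$, and require $\epsilon\le cg\kappa^8$. The cost of Step 2, the change of the Zeeman energy and the change of $V$ are then each at most $G_0/4$. The net gain is at least $G_0/4\ge2h$, which proves (L).

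Thus $h$ is of order $g\kappa^6$, and the second condition in (8) holds for $\epsilon\le cg\kappa^{18}$. With $\kappa=c\delta_0^2$ we obtain the exponents stated in Sec. II.

### Model II

Let $B$ be a square of side $\ell$ centred at $x$, and let $\bar N$ be the mean number of hole pairs in it.

If $\bar N\ge1$, reset the cell $x$. The hopping terms and $\nu D$ are unchanged. The terms $s_xn_y$ in (3) lower the energy by at least $G_0=\frac12gw_0e^{-2\ell}$.

If $\bar N<1$, replace the state of every cell in $B$ by $\sqrt{1-\rho}\,|s\rangle+\sqrt\rho\,|0\rangle$. Consider the terms of $K_0$ that touch $B$. Before the replacement, the inequalities $\Pi_{xy}\le n_x+n_y$ and $2n_x+o_x\le1+n_x$ bound their mean from below by

$$-Cg\ell+\tfrac12\min(\nu,0)(\ell^2+1).$$

After the replacement their mean is at most

$$\ell^2\,[\nu\rho-2g\rho(1-\rho)]+Cg\ell .$$

Take $\rho=(2g-\nu)/4g$ if $\nu\ge0$, and $\rho=\frac34$ if $\nu<0$. By (18), the gain is at least $g\kappa^2\ell^2/8-Cg\ell$ in either case. It exceeds $G_0$ once $\ell\ge C\kappa^{-2}$.

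Fix such an $\ell$. Then choose $h$ and $\epsilon_0$ so small that $(h+2\epsilon_0)\ell^2+2h\le G_0$ and $\epsilon_0\le ch^3/v^2$. This proves (L) and (8) for Model II.

Equation (4) is now established for both models. It also shows that the holes are paired, because a state with an odd number of electrons has $S\ge\frac12$. If $N$ is the electron number of a ground state of $H_\nu$, the lowest energies of $H$ satisfy

$$E(N+1)+E(N-1)-2E(N)\ge h. \tag{20}$$

## VI. Correlation length and static magnetic formfactor

We now pass to the infinite lattice. By (4), the operators $H_\nu$ and $K_\pm=H_\nu\mp hS^z$ have the same minimal energy density. A ground state $\omega$ must therefore have zero magnetization, since otherwise it would lie below this minimum for one of the two signs. Hence $\omega$ minimizes the densities of both $K_+$ and $K_-$.

A translation-invariant minimizer of the energy density is stationary, and it obeys

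$$\omega(A^\dagger[K_\pm,A])\ge0 \tag{21}$$

for local $A$ [14]. The reason applies equally to fermions. A violation would give a weak local operation that lowers the energy, and repeating it on a sparse sublattice would lower the energy density.

In the Hilbert space built on $\omega$, Eq. (21) says that the generators of $K_\pm$ are nonnegative. The excitation energy is thus at least $h|S^z|$. This completes the proof of (a). The $z$ axis may point in any direction.

To prove (b) we follow Hastings and Koma [15]. Take $A=S_i^\pm$ and $B=S_j^\mp$, or $A=c_{i\alpha}^\dagger$ and $B=c_{j\alpha}$, in cells a distance $r$ apart. By (a), $\omega(AB(\tau))$ contains only frequencies at or above $h/2$, and $\omega(B(\tau)A)$ only frequencies at or below $-h/2$. Let $f(\tau)$ be their difference for spins and their sum for electrons. Then $f(0)=0$, and for any $\gamma>0$

$$\omega(AB)=\frac1{2\pi i}\int f(\tau)\,e^{-\gamma\tau^2}\,\frac{d\tau}\tau+O\big(e^{-h^2/16\gamma}\big).$$

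Take $\gamma=hv/r$. Use (13) for $|\tau|\le cr/v$, and the Gaussian factor for longer times. This gives $|\omega(AB)|\le Ce^{-chr/v}$. Averaging over three orthogonal axes gives (5). There is therefore no magnetic long-range order at any wave vector. The electron momentum distribution is analytic, so it has no Fermi-surface singularity.

For the formfactor we need the density of magnetic cells. Apply (L) to the state $\omega$ conditioned on $Q_x=1$, and insert $A=M_\mu Q_x$ in (21). Summing over $\mu$ gives

$$0\le-2h\,\omega(Q_x)+\omega(Q_x[V,Q_x])\le-2h\,\omega(Q_x)+2\epsilon\,\omega(Q_x)^{1/2}.$$

Hence

$$\omega(Q_x)\le(\epsilon/h)^2. \tag{22}$$

In the single layer, define

$$S_M({\bf q})=\frac12\sum_{i\in\text{cell }0}\ \sum_je^{i{\bf q}\cdot({\bf r}_j-{\bf r}_i)}\,\omega({\bf S}_i\cdot{\bf S}_j).$$

The terms with $j=i$ give $\frac34(1-\delta)$. By (22), a cell is a singlet with probability $1-\delta+O(\epsilon^2/h^2)$. The other site of the same cell therefore contributes $-\frac34(1-\delta)\cos q_y$, with an error of the same order.

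A spin operator has no matrix elements between nonmagnetic states of its cell. For sites in different cells, (22) and the Schwarz inequality then give $|\omega({\bf S}_i\cdot{\bf S}_j)|\le C\epsilon/h$. Using the smaller of this bound and (5), these terms sum to at most $C(\epsilon/h)\xi^2\ln^2(h/\epsilon)$. This proves (6).

In particular, the Bragg peak of the undoped magnet is replaced by a finite value, and $S_M(\pi,\pi)\to\frac32(1-\delta)$ as $g/\epsilon\to\infty$.

## VII. Conclusion

We have proved that hopping of hole pairs melts the Néel order of the square-lattice $t$-$J$ model. The doped ground states have a spin gap (4), paired holes (20), exponentially decaying spin correlations (5) and the formfactor (6). The ratio $t/J$ is arbitrary, including the value $3$ used in Ref. [1], and the threshold doping can be made as small as desired by increasing $g$. The connection between pairing and melting, obtained in Refs. [1,5] by approximate methods, is thus an exact property of these models. The criterion (8) and the bound (16) do not depend on the form of $H_p$, so they apply to other rotation-invariant systems with gapless singlet excitations.

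The result has three limitations:

1. The required $g/J$ is large. The proof says nothing about $g=0$, and so it does not test the value $\delta_c\approx3$–$4\%$ of Ref. [1].
2. The exponent in (7) is probably far from optimal. Comparing the pair pressure $g\delta^3$ with $J$ suggests the exponent $1/3$, but we have not proved this.
3. The charge sector is not determined. We prove neither superconducting long-range order nor the absence of charge order.

## References

[1] O. P. Sushkov, *Spin-wave condensation and quantum melting of long-range antiferromagnetic order in t-J model*, arXiv preprint (September 1995).

[2] S. Sachdev, Phys. Rev. B **49**, 6770 (1994).

[3] A. I. Milstein and O. P. Sushkov, arXiv:0711.4865; Y. A. Kharkov and O. P. Sushkov, arXiv:1806.04855.

[4] H.-C. Jiang, Z.-Y. Weng, and S. A. Kivelson, arXiv:1805.11163; H.-C. Jiang, S. A. Kivelson, and D.-H. Lee, arXiv:2302.11633.

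[5] M. Havilio and A. Auerbach, arXiv:cond-mat/9907382 and cond-mat/0001007.

[6] J. A. Riera, arXiv:cond-mat/0201373.

[7] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer, and E. Khalaf, arXiv:2611.03241.

[8] M. B. Hastings, arXiv:cond-mat/0612538.

[9] S. Bravyi, M. B. Hastings, and S. Michalakis, J. Math. Phys. **51**, 093512 (2010); B. Nachtergaele, R. Sims, and A. Young, arXiv:2102.07209.

[10] T. Grover, arXiv:2612.19847.

[11] A. E. Ingham, J. London Math. Soc. **9**, 29 (1934).

[12] D. Buchholz, Commun. Math. Phys. **129**, 631 (1990).

[13] B. Nachtergaele, R. Sims, and A. Young, arXiv:1705.08553.

[14] O. Bratteli, A. Kishimoto, and D. W. Robinson, Commun. Math. Phys. **64**, 41 (1978).

[15] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006).
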